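\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\sE{{\cal E}}
\def\sF{{\cal F}}
\def\sN{{\cal N}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\ol{\overline}
\def\one{{\bf 1}}
\def\proof{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\square$ \bigskip}}

\begin{document}

\title{\bf A Short Proof of the Parabolic Harnack Inequality\\
for Symmetric Jump Processes of Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be the symmetric jump process on $\R^d$ whose jump kernel
vanishes for $|x-y|\ge 1$ and satisfies
\[ \kappa_1|x-y|^{-d-\alpha}\le J(x,y)\le \kappa_2|x-y|^{-d-\beta},
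\qquad |x-y|<1, \]
where $0<\alpha<\beta<2$. Barlow, Bass, Chen and Kassmann deduced a parabolic
Harnack inequality for $X$ from upper and lower heat kernel bounds.
We give a short proof of their theorem in which no heat kernel appears.
A truncation argument for the resolvent shows that $X$ moves little by a
stopping time of small mean. We then bound a caloric function from above
and from below by the same space-time integral, each time by stopping the
process at a suitable jump.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the Harnack inequality of Barlow,
Bass, Chen and Kassmann \cite{BBCK}. The result concerns jump processes that
have no fixed order and no scaling, and whose harmonic functions can be
discontinuous.

The setting is the following. Let
\begin{equation}\label{form}
\sE(f,g)=\int_{\R^d}\int_{\R^d}(f(x)-f(y))(g(x)-g(y))J(x,y)\,dx\,dy,
\end{equation}
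write $\sE_\lam(f,g)=\sE(f,g)+\lam\int fg\,dx$, and let $\sF$ be the closure
of $C^1_c(\R^d)$ in the norm $\sE_1(f,f)^{1/2}$. The kernel $J$ is measurable
and is subject to three conditions.
\begin{itemize}
\item[(A1)] $J$ is symmetric.
\item[(A2)] $J(x,y)$ vanishes whenever $|x-y|\ge 1$.
\item[(A3)] For some $0<\alpha<\beta<2$ and $\kappa_1,\kappa_2>0$,
\[ \kappa_1|x-y|^{-d-\alpha}\le J(x,y)\le\kappa_2|x-y|^{-d-\beta},
\qquad 0<|x-y|<1. \]
\end{itemize}
Then $(\sE,\sF)$ is a regular Dirichlet form on $L^2(\R^d,dx)$, so it has an
associated Hunt process $(X_s,\P^x)$; see
\cite[Example 1.2.4 and Chapter 7]{FOT}. The starting point $x$ ranges over the
complement of a properly exceptional set $\sN$. This is a Borel set of
Lebesgue measure zero that the process, started outside it, never visits.
We write $\zeta$ for the lifetime of $X$.

Let $Q=(a,b)\times B(x_0,r)$. A Borel function $u$ of $(t,x)$ is
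{\em caloric} on $Q$ if the following holds for each open $Q_1$ with
$\ol Q_1\subset Q$ and each $(t,x)\in Q_1$ with $x\notin\sN$: the process
$s\mapsto u(t-s,X_s)$, stopped when $(t-s,X_s)$ first leaves $Q_1$, is a right
continuous $\P^x$-martingale.

Here is the theorem to be proved. It is Theorem 1.7 in the 2006 preprint
version of \cite{BBCK}.

\begin{theorem}\label{main}
Assume (A1)--(A3), and let $R\ge1$ and $T>0$. There is a constant
$C=C(\alpha,\beta,\kappa_1,\kappa_2,d,R,T)$ with the following property.
Let $t_0\ge0$ and $x_0\in\R^d$, and let $u$ be bounded and nonnegative on
$(t_0,t_0+5T)\times\R^d$ and caloric on $Q=(t_0,t_0+5T)\times B(x_0,4R)$. Then
\[ \mathop{\rm ess\,sup}_{Q^-}u\le C\mathop{\rm ess\,inf}_{Q^+}u, \]
where $Q^-=[t_0+T,t_0+2T]\times B(x_0,R)$ and
$Q^+=[t_0+3T,t_0+4T]\times B(x_0,R)$.
\end{theorem}

The proof has three steps, which we state in turn. The first is the only one
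that uses an energy estimate.

\begin{theorem}\label{stop}
Assume (A1)--(A3). There is a constant
$C_1=C_1(\alpha,\beta,\kappa_1,\kappa_2,d)$ such that, after $\sN$ has been
suitably enlarged,
\begin{equation}\label{stopineq}
\E^x\big[1\wedge|X_S-x|^2\big]\le C_1\,(\E^xS)^{1/5}
\end{equation}
for all $x\notin\sN$ and all bounded stopping times $S$ with $S<\zeta$,
$\P^x$-a.s.
\end{theorem}

The other two steps compare $u$ with its integral over
\[ K=[t_0+\tfrac12T,\,t_0+2T]\times B(x_0,3R). \]
In both of them $u$ is as in Theorem \ref{main}, $\sN$ is as in Theorem
\ref{stop}, and the constant depends only on
$\alpha,\beta,\kappa_1,\kappa_2,d,R$ and $T$.

\begin{theorem}\label{upper}
If $(t,x)\in Q^-$ and $x\notin\sN$, then $u(t,x)\le C_2\int_Ku$.
\end{theorem}

\begin{theorem}\label{lower}
If $(t,x)\in Q^+$ and $x\notin\sN$, then $\int_Ku\le C_3\,u(t,x)$.
\end{theorem}

\begin{remark}\label{idea}{\rm
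\begin{description}
\item{(i)} The main point is the proof of Theorem \ref{upper}. Jumps larger
than $\delta$ occur at rate at least $c\delta^{-\alpha}$. By \eqref{stopineq},
if $\delta$ is a high power of $r$, then with probability at least $1/2$ such
a jump occurs by the time the process has moved a distance $r$. The jump lands
according to a bounded density. Hence $u$ is at most half of its supremum
nearby, plus $cr^{-p}\int_Ku$, and the supremum can be absorbed.

\item{(ii)} The gap between $\alpha$ and $\beta$ affects only the power $p$,
and the absorption works for every $p$. For the same reason the crude
exponent $1/5$ in \eqref{stopineq} is good enough.

\item{(iii)} Nothing proved in \cite{BBCK} is used. Apart from optional
stopping and the strong Markov property, we rely only on the general facts
(F1)--(F4) of Section 2, which contain no estimates. We do not reprove the
other results of \cite{BBCK}, namely the heat kernel bounds, the Mosco
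convergence and the example of a discontinuous harmonic function.
\end{description}}
\end{remark}

Harnack inequalities for jump processes of fixed order were proved by Bass and
Levin \cite{BL} and by Chen and Kumagai \cite{CK03}. Bass and Kassmann
\cite{BK} treated operators of variable order in non-divergence form with
$\beta-\alpha<1$. The proof of Theorem \ref{main} in \cite{BBCK} has three
parts. Upper heat kernel bounds are derived from a Nash inequality, Davies'
method and Meyer's construction. Lower bounds are derived, for regularized
kernels, from a weighted Poincar\'e inequality and Nash's logarithmic argument;
this part also calls on the Harnack inequality of \cite{CK03}, and it is
transferred to $J$ by Mosco convergence. Finally the two bounds are combined by
balayage and a Riesz decomposition. None of these tools is needed here.

Among later papers, \cite{BKK} sharpens the exit time estimates of \cite{BBCK},
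again by Davies' method, and \cite{Foo} adds a diffusion part. The Harnack
inequalities of Chen, Kumagai and Wang \cite{CKW20} and of Kassmann and Weidner
\cite{KW} are scale invariant and come with H\"older estimates. In view of the
example in \cite{BBCK}, they do not contain Theorem \ref{main}.

Several of our devices are borrowed. The reduction to an upper and a lower
integral bound goes back to Moser \cite{Mos}; see \cite{KW} for the non-local
case. Lemma \ref{resolvent} uses Stampacchia's form of De Giorgi's truncation
method \cite{Sta}, together with the elementary bound behind
\cite[Lemma 6.1]{DPV}. Level set arguments were used to estimate exit times of
jump processes in \cite{GHH18,CKW21}, and correcting a test function by a
resolvent is familiar from homogenization \cite{KV}. Separating the large jumps
is Meyer's idea \cite{Mey}, applied to heat kernel upper bounds in \cite{BGK}.
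The absorption step is that of Giaquinta and Giusti \cite[Lemma 1.1]{GG}, and it
is akin to the construction of points with growing values in \cite{BL,BK}. Lower
bounds by means of a single jump appear in \cite{BL,CK03} and, for heat kernels,
in \cite{GHH17}. What we believe to be new is the use of \eqref{stopineq} at the
first jump larger than $\delta$, which gives local boundedness directly
(Lemma \ref{onestepup}), and the resulting proof of Theorem \ref{main}.

\medskip

Section 2 lists the facts we quote and proves Theorem \ref{stop}.
Theorems \ref{upper} and \ref{lower} are proved in Sections 3 and 4, and
Section 5 concludes. Constants $c_i$ are positive, depend only on
$\alpha,\beta,\kappa_1,\kappa_2$ and $d$, and are numbered afresh in each
section. We write $|A|$ for Lebesgue measure, $\Delta X_s=X_s-X_{s-}$, and
$\tau_B=\inf\{s>0:X_s\notin B\}$. Since (A1)--(A3) are invariant under
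translations, we take $t_0=0$ and $x_0=0$ from now on.

\section{Estimates at stopping times}

We use the following standard facts. Here $\lam>0$ and
$U^\lam f(x)=\E^x\int_0^\zeta e^{-\lam s}f(X_s)\,ds$.

\begin{itemize}
\item[(F1)] If $w\in\sF$ and $\phi:\R\to\R$ is $1$-Lipschitz with $\phi(0)=0$,
then $\phi(w)\in\sF$ \cite[Theorem 1.4.1]{FOT}.

\item[(F2)] If $f\in L^2$ is bounded, nonnegative and Borel, then $U^\lam f$ is
a quasi-continuous element of $\sF$, and $\sE_\lam(U^\lam f,v)=\int fv\,dx$ for
all $v\in\sF$ \cite[Section 1.3 and Theorem 4.2.3]{FOT}.

\item[(F3)] A quasi-continuous function that is nonnegative a.e.\ is
nonnegative outside a set of capacity zero. A countable union of sets of
capacity zero is contained in a properly exceptional set
\cite[Lemma 2.1.4, Theorems 4.1.1 and 4.2.1]{FOT}.

\item[(F4)] ({\em L\'evy system.}) The set $\sN$ can be chosen so that the
following holds for $x\notin\sN$. Since $\sE$ has no killing part,
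$\P^x(\zeta<\infty,\ X_{\zeta-}\in\R^d)=0$. For each stopping time $S<\zeta$
and each Borel function $F(s,z,y)\ge0$ that vanishes when $z=y$,
\begin{equation}\label{levy}
\E^x\sum_{0<s\le S}F(s,X_{s-},X_s)
=2\,\E^x\int_0^S\int_{\R^d}F(s,X_s,y)J(X_s,y)\,dy\,ds.
\end{equation}
See \cite[Section 5.3]{FOT} and \cite[Appendix A]{CK08}. The factor 2 reflects
the normalization in \eqref{form}.
\end{itemize}

For $z\in\R^d$ put
\[ f_z(y)=\big((1-|y-z|^2)^+\big)^2. \]
Then $f_z\in C^1_c(\R^d)$, $0\le f_z\le1$ and $|\nabla f_z|\le2$. As $J$ is only
measurable, $f_z$ need not be in the domain of the generator. The next lemma
provides a substitute.

\begin{lemma}\label{resolvent}
There is a constant $c_1$ such that, for all $z\in\R^d$ and $\lam\ge1$,
\[ |f_z-\lam U^\lam f_z|\le c_1\lam^{-1/4}\qquad\hbox{a.e.} \]
\end{lemma}

\proof Write $f=f_z$ and $a_j=\frac12|B(0,2^{-j})|=2^{-jd}a_0$ for $j\ge0$.
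We start with two bounds for a function $v\in\sF$ that vanishes outside a Borel
set $A$ of finite measure. By (A2) and (A3),
\begin{equation}\label{gamma}
\int(f(x)-f(y))^2J(x,y)\,dy\le4\int|x-y|^2J(x,y)\,dy\le c_2
\qquad\hbox{for all }x.
\end{equation}
The integrand of $\sE(f,v)$ is symmetric and vanishes on $A^c\times A^c$, so
Cauchy--Schwarz gives
\begin{equation}\label{cs}
|\sE(f,v)|\le(2c_2|A|)^{1/2}\,\sE(v,v)^{1/2}.
\end{equation}
If $|A|\le a_j$, then $|B(x,2^{-j})\setminus A|\ge a_j$ for every $x$. Hence
by (A3),
\begin{equation}\label{fk}
\sE(v,v)\ge\int_Av(x)^2\int_{A^c}J(x,y)\,dy\,dx
\ge\kappa_12^{j(d+\alpha)}a_j\|v\|_2^2=\kappa_1a_02^{j\alpha}\|v\|_2^2.
\end{equation}

Now let $w=f-\lam U^\lam f$ and $A_k=\{|w|>k\}$. By (F2),
\begin{equation}\label{eqw}
\sE_\lam(w,v)=\sE(f,v)\qquad\hbox{for all }v\in\sF.
\end{equation}
We construct levels $k_0<k_1<\cdots$ with $|A_{k_j}|\le a_j$. Taking $v=w$ in
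\eqref{eqw} and using Cauchy--Schwarz, and then \eqref{cs} with $v=f$, we get
\[ \lam\|w\|_2^2\le\sE_\lam(w,w)\le\sE(f,f)\le4c_2a_0. \]
By Chebyshev's inequality we may take $k_0=2(c_2/\lam)^{1/2}$.

Suppose $|A_{k_j}|\le a_j$, and let $v=\phi(w)$, where
$\phi(s)={\rm sgn}(s)\,(|s|-k_j)^+$. Then $v\in\sF$ by (F1), and $v$ vanishes
outside $A_{k_j}$. Because $\phi$ is nondecreasing and $1$-Lipschitz with
$\phi(0)=0$, we have $\sE_\lam(v,v)\le\sE_\lam(w,v)$. Together with \eqref{eqw}
and \eqref{cs} this yields $\sE_\lam(v,v)\le2c_2a_j$. By \eqref{fk},
\[ \|v\|_2^2\le\frac{2c_2a_j}{\lam+\kappa_1a_02^{j\alpha}}
\le c_3\lam^{-1/2}2^{-j\alpha/2}a_j. \]
Set $k_{j+1}=k_j+(2^dc_3)^{1/2}\lam^{-1/4}2^{-j\alpha/4}$. Chebyshev's
inequality gives
\[ |A_{k_{j+1}}|\le(k_{j+1}-k_j)^{-2}\|v\|_2^2\le2^{-d}a_j=a_{j+1}, \]
which completes the induction. Summing a geometric series, we find
$\sup_jk_j\le c_1\lam^{-1/4}$. Since $a_j\to0$, the lemma follows. \qed

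\noindent{\bf Proof of Theorem \ref{stop}:}
By (F2) and (F3) we can enlarge $\sN$ so that the inequality of Lemma
\ref{resolvent} holds at every point outside $\sN$, for all $z\in\Q^d$ and all
integers $\lam\ge1$. Fix such $z$ and $\lam$, and let $g=\lam U^\lam f_z$.
Since $0\le f_z\le1$, the strong Markov property gives, for $x\notin\sN$,
\[ g(x)=\E^x\int_0^S\lam e^{-\lam s}f_z(X_s)\,ds+\E^x\big[e^{-\lam S}g(X_S)\big]
\le\lam\,\E^xS+\E^xg(X_S). \]
Both $x$ and $X_S$ lie outside $\sN$, so
\[ f_z(x)-\E^xf_z(X_S)\le\lam\,\E^xS+2c_1\lam^{-1/4}. \]
Let $z\to x$. As $f_x(x)-f_x(y)\ge1\wedge|y-x|^2$, we obtain
\[ \E^x\big[1\wedge|X_S-x|^2\big]\le\lam\,\E^xS+2c_1\lam^{-1/4}. \]
If $m=\E^xS\in(0,1]$, choose an integer $\lam\in[m^{-4/5},2m^{-4/5}]$. This
gives \eqref{stopineq} with $C_1=2+2c_1$. The cases $m=0$ and $m>1$ are
trivial. \qed

We record the form in which Theorem \ref{stop} and the caloric property will be
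used. Let $u$ and $Q$ be as in Theorem \ref{main}. Suppose that $x\notin\sN$,
$0<r\le1$, $h>0$ and $[t-h,t]\times\ol{B(x,r)}\subset Q$, and let $S$ be a
stopping time with $S\le h\wedge\tau_{B(x,r)}$. Then $S<\zeta$ by (F4), and
\eqref{stopineq} implies
\begin{equation}\label{exit}
\P^x(|X_S-x|\ge r)\le C_1r^{-2}(\E^xS)^{1/5}.
\end{equation}
Optional stopping, with $Q_1=(t-h-\eps,t+\eps)\times B(x,r)$ and $\eps$ small,
gives
\begin{equation}\label{mean}
u(t,x)=\E^xu(t-S,X_S).
\end{equation}

\section{Upper bounds for caloric functions}

In this section and the next, $u$ and $Q$ are as in Theorem \ref{main}.

\begin{lemma}\label{onestepup}
Let $p=10(d+\beta)/\alpha$. There is a constant $c_1$ such that, if $0<r\le1$,
$x\notin\sN$ and $[t-r,t]\times\ol{B(x,r)}\subset Q$, then
\[ u(t,x)\le\tfrac12\sup_{[t-r,t]\times(B(x,2r)\setminus\sN)}u
\;+\;c_1r^{-p}\int_{t-r}^t\int_{B(x,1+r)}u(s,y)\,dy\,ds. \]
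\end{lemma}

\proof Let $\delta\in(0,r/2]$, to be chosen below, and define
\[ \sigma=\inf\{s>0:|\Delta X_s|>\delta\},\qquad
S=\sigma\wedge\tau_{B(x,r)}\wedge r. \]
In the time interval $(0,S]$ there is no jump larger than $\delta$ if
$S<\sigma$, and there is exactly one, at time $S$, if $S=\sigma$. Therefore
\eqref{levy} and the lower bound in (A3), applied for $\delta<|y-X_s|<2\delta$,
give
\[ 1\ge\P^x(S=\sigma)=2\,\E^x\int_0^S\int_{|y-X_s|>\delta}J(X_s,y)\,dy\,ds
\ge c_2\delta^{-\alpha}\,\E^xS. \]
If $S<\sigma$, then $S=r$ or $|X_S-x|\ge r$. By Markov's inequality and
\eqref{exit},
\[ \P^x(S<\sigma)\le r^{-1}\E^xS+C_1r^{-2}(\E^xS)^{1/5}
\le c_3r^{-2}\delta^{\alpha/5}. \]
Choose $\delta=c_4r^{10/\alpha}$, where $c_4\le1/2$ is so small that
$c_3c_4^{\alpha/5}\le1/2$. Then $\delta\le r/2$ and $\P^x(S<\sigma)\le1/2$.

We now split the expectation in \eqref{mean}. On $\{S<\sigma\}$ we have
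$|X_{S-}-x|\le r$ and $|\Delta X_S|\le\delta$, so $X_S\in B(x,2r)\setminus\sN$.
Hence
\[ \E^x[u(t-S,X_S);\,S<\sigma]
\le\tfrac12\sup_{[t-r,t]\times(B(x,2r)\setminus\sN)}u. \]
For the other part, \eqref{levy}, (A2) and the upper bound in (A3) give
\begin{align*}
\E^x[u(t-S,X_S);\,S=\sigma]
&=2\,\E^x\int_0^S\int_{|y-X_s|>\delta}u(t-s,y)J(X_s,y)\,dy\,ds\\
&\le2\kappa_2\delta^{-d-\beta}\int_0^r\int_{B(x,1+r)}u(t-s,y)\,dy\,ds.
\end{align*}
Since $\delta^{-d-\beta}=c_4^{-d-\beta}r^{-p}$, adding the two estimates proves
the lemma. \qed

\noindent{\bf Proof of Theorem \ref{upper}:}
For $j\ge0$ let
\[ r_j=\frac{1\wedge T}{8(j+1)^2},\qquad
\rho_j=2\sum_{0\le i<j}r_i<\frac{1\wedge T}2, \]
and let $M_j$ be the supremum of $u$ over
$[T-\rho_j,2T]\times(B(0,R+\rho_j)\setminus\sN)$. Apply Lemma \ref{onestepup}
with $r=r_j$ at a point of this set. The supremum in the lemma is at most
$M_{j+1}$. The domain of integration lies in $[T/2,2T]\times B(0,R+\frac32)$,
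which is contained in $K$ because $R\ge1$. Thus
\[ M_j\le\tfrac12M_{j+1}+c_1r_j^{-p}\int_Ku. \]
Since $u$ is bounded, $2^{-j}M_j\to0$, and iterating gives
\[ M_0\le c_1\Big(\sum_{j=0}^\infty2^{-j}r_j^{-p}\Big)\int_Ku. \]
The series converges because $r_j^{-p}$ grows polynomially in $j$. \qed

\section{Lower bounds for caloric functions}

Let $A(x)=\{y:\frac14<|y-x|<\frac34\}$.

\begin{lemma}\label{onestepdown}
There is a constant $c_1$ such that, if $0<h\le c_1$, $x\notin\sN$ and
$[t-h,t]\times\ol{B(x,1/4)}\subset Q$, then
\[ u(t,x)\ge\kappa_1\int_{t-h}^t\int_{A(x)}u(s,y)\,dy\,ds. \]
\end{lemma}

\proof Let $\tau=\tau_{B(x,1/4)}$ and $S=\tau\wedge h$. By \eqref{exit},
$\P^x(\tau\le h)\le16C_1h^{1/5}$, which is at most $1/2$ if we take
$c_1=(32C_1)^{-5}$. During $(0,S]$ a jump into $A(x)$ can occur only at time
$S$. If $s<S$ and $y\in A(x)$, then $0<|y-X_s|<1$, so $J(X_s,y)\ge\kappa_1$.
Since $u\ge0$, it follows from \eqref{mean} and \eqref{levy} that
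\begin{align*}
u(t,x)&\ge\E^x\sum_{0<s\le S}u(t-s,X_s)\one_{(\Delta X_s\ne0,\ X_s\in A(x))}\\
&\ge2\kappa_1\int_0^h\P^x(\tau>s)\int_{A(x)}u(t-s,y)\,dy\,ds.
\end{align*}
Finally, $\P^x(\tau>s)\ge1/2$ for $s\le h$. \qed

\noindent{\bf Proof of Theorem \ref{lower}:}
We iterate the lemma along a chain of small cylinders. Let
$h=c_1\wedge(T/4)$, let $n$ be the least even integer with
$n\ge(32R)\vee(5T/h)$, and put
\[ D=\Big(-\frac T{2n},\frac T{2n}\Big)\times B\Big(0,\frac1{16}\Big). \]
Fix $(t,x)\in Q^+$ with $x\notin\sN$, and fix $(s,y)\in K$. Then
$T\le t-s\le4T$ and $|x-y|\le4R$. With $e$ a unit vector, define for
$0\le i\le n$
\[ s_i=t+\frac in(s-t),\qquad
y_i=x+\frac in(y-x)+\tfrac12\one_{(i\ {\rm odd})}\,e,\qquad
D_i=(s_i,y_i)+D. \]
The chain runs from $(t,x)$ to $(s,y)$, and it zigzags so that
$\frac38\le|y_{i+1}-y_i|\le\frac58$. Consequently, if $(t',x')\in D_i$ and
$(s',y')\in D_{i+1}$, then
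\[ 0<t'-s'<5T/n\le h\qquad\hbox{and}\qquad y'\in A(x'). \]
Also $T/4<t'<5T$ and $|x'|+\frac14<3R+\frac{13}{16}<4R$, so
$[t'-h,t']\times\ol{B(x',1/4)}\subset Q$.

Let $m_i$ be the infimum of $u(t',x')$ over $(t',x')\in D_i$ with
$x'\notin\sN$. By Lemma \ref{onestepdown} and the fact that $|\sN|=0$,
\[ m_i\ge\kappa_1\int_{D_{i+1}}u\ge\kappa_1|D|\,m_{i+1},\qquad0\le i<n. \]
Therefore
\[ u(t,x)\ge m_0\ge\kappa_1^n|D|^{n-1}\int_{(s,y)+D}u. \]
The set $K$ is covered by finitely many cylinders $(s,y)+D$ with $(s,y)\in K$,
and their number depends only on $d,R,T$ and $n$. Summing over them proves the
theorem. \qed

\section{Parabolic Harnack inequality}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $(t,x)\in Q^-$ and $(t',x')\in Q^+$, with $x,x'\notin\sN$. By Theorems
\ref{upper} and \ref{lower},
\[ u(t,x)\le C_2\int_Ku\le C_2C_3\,u(t',x'). \]
Since $|\sN|=0$, the theorem holds with $C=C_2C_3$. \qed

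\begin{remark}{\rm
The upper bound in (A3) was used only to get $C^1_c(\R^d)$ into the domain of
$\sE$, in \eqref{gamma}, and in the last display of the proof of Lemma
\ref{onestepup}. So the same proof works if that bound is replaced by
\[ \sup_x\int|x-y|^2J(x,y)\,dy\le\kappa_2\qquad\hbox{and}\qquad
J(x,y)\le\kappa_2|x-y|^{-q} \]
for some $q>0$, however large. One then takes $p=10q/\alpha$.}
\end{remark}

\end{document}
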